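\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bbm}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\wH}{\widehat H}
\newcommand{\tH}{\widetilde H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\hat m}

\begin{document}

\title{\textbf{Spectrum and degeneracies of the trigonometric $s\ell(2)$ Gaudin model with boundary terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the joint spectrum of the open trigonometric Gaudin model with arbitrary spins and with three additional boundary parameters. The eigenvalues, counted with multiplicity, correspond to second order differential equations with apparent singularities at the sites, and the components of the eigenvectors are determinants. For a generic reflection matrix we classify all degeneracies. They occur precisely at the points of a lattice inside an octahedron in the space of the three parameters, and they are always twofold. The model is shown to be conjugate to the XYZ Gaudin model in an external field, so the same results hold there.
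\end{abstract}

\section{Introduction}

Gaudin models \cite{Gaudin} are systems of spins with long range interactions which arise in the quasi-classical limit of integrable chains. Applied to an open chain \cite{Sklyanin88}, this limit gives Hamiltonians with boundary terms \cite{Hikami,YZG}. Cirilo Ant\'onio, Manojlovi\'c and Nagy \cite{CMN} calculated them for the spin-$\frac12$ XXZ chain with a general reflection matrix. They observed that the outcome differs from the Hamiltonians defined by a non-unitary classical r-matrix \cite{Skrypnyk09}.

Manojlovi\'c and Salom \cite{MS} later obtained the latter Hamiltonians from a quasi-classical expansion, and carried out the algebraic Bethe ansatz for a triangular reflection matrix. Cramp\'e \cite{Crampe} treated them for a generic reflection matrix and arbitrary spins by the modified algebraic Bethe ansatz. He also found that the spectrum is doubled when the total spin is half-integer. Bethe ansatz solutions of related spin-$\frac12$ models are given in \cite{YZG,Hao,LIL}. These works construct eigenvalues from solutions of Bethe equations. To our knowledge, it has not been proved that the whole spectrum of the trigonometric model with a generic boundary is obtained in this way, and its degeneracies have not been classified.

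More is known in the periodic rational case. There Sklyanin's separation of variables \cite{Sklyanin89} relates the spectrum to Fuchsian equations without monodromy \cite{Frenkel}, and completeness theorems were proved in \cite{SV,MTV1,MTV2,Links}. For open XXZ chains at generic values of the parameters see \cite{KMN}. The differential equations which appear below, with three non-apparent singular points, were studied by Eremenko and Tarasov \cite{ET}. They bounded the number of such equations and showed that the bound is generically attained.

Another line of work concerns the XYZ Gaudin model in a magnetic field \cite{Skrypnyk12,CDDF}. A modified Bethe ansatz for it is given in \cite{Skrypnyk23}. For spin $\frac12$, quadratic equations for the eigenvalues and a construction of the eigenstates are known \cite{CDDF,DF,FD}. For a single spin in a real field, Ke\c{c}ecio\u{g}lu and Garg \cite{KG} showed that the level crossings form a lattice and found their multiplicities; see also \cite{GT}.

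Here we solve a family of Hamiltonians which contains those of \cite{CMN} and those of \cite{MS,Crampe} as two special members. The spins and the inhomogeneous parameters are arbitrary, apart from the conditions which keep the Hamiltonians non-singular. We find the complete spectrum with multiplicities. For a generic reflection matrix we find the dimension of every eigenspace, for all values of the three additional parameters. In particular, the lattice of level crossings of \cite{KG} extends to any number of interacting spins.

The plan of the paper is the following. The Hamiltonians are defined in Section 2 and brought to a normal form in Section 3. In Section 4 the variables are separated and the spectrum is determined. Eigenvectors and Bethe equations are the subject of Section 5. The equivalence with the XYZ model is derived in Section 6, and it is used in Section 7 to classify the degeneracies.

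\section{Reflection matrices and Gaudin Hamiltonians}

We identify the generators of $s\ell(2)$ with the matrices $S^z=\mathrm{diag}(\frac12,-\frac12)$, $S^+=e_{12}$, $S^-=e_{21}$, and put
\begin{equation}
\Omega=2S^z\otimes S^z+S^+\otimes S^-+S^-\otimes S^+,\qquad
r(\lambda)=\coth(\lambda)\,\Omega-[S^z\otimes\id,\Omega].
\end{equation}
The classical r-matrix of the non-symmetric XXZ R-matrix used in \cite{CMN} is $\bar r(\lambda)=\frac12\coth(\lambda)-r(\lambda)$. With $x=\cosh2\lambda$ and $y=\sinh2\lambda$, the general left reflection matrix is, up to a scalar factor,
\begin{equation}\label{K}
K(\lambda)=p(x)\id+yC,\qquad p(x)=f+ax,\qquad C=\begin{pmatrix}-a&2b\\2c&a\end{pmatrix}.
\end{equation}
It satisfies $K(\lambda)K(-\lambda)=D(x)\id$, where $D(x)=\det K(\lambda)$ is a polynomial of degree at most two.

The parameters at the two ends of the chain have to agree only when the quasi-classical parameter $\eta$ vanishes, as was noticed in \cite{YZG,LIL}. Let $\delta K=\delta p+y\,\delta C$ be the matrix \eqref{K} with independent parameters $\delta a,\delta b,\delta c,\delta f$. As the right reflection matrix we take
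\begin{equation}\label{Kplus}
K^+(\lambda)=e^{\eta S^z}\,(K+\eta\,\delta K)(-\lambda+\eta)\,e^{\eta S^z}.
\end{equation}
To first order in $\eta$, the choice $K(-\lambda+\eta)e^{2\eta S^z}$ of \cite{CMN} corresponds to $\delta K=[K,S^z]$. (The shift by $\eta$ is printed there with the opposite sign. We use the sign which matches the crossing shift $\lambda\to-\lambda+\eta$ of the R-matrix of \cite{CMN}.)

Let $\alpha_1,\dots,\alpha_N$ be the inhomogeneous parameters, and let $x_k,y_k,D_k$ be the values of $x,y,D$ at $\lambda=\alpha_k$. Throughout the paper the $x_k$ are distinct and $y_kD_k\neq0$. Define
\begin{equation}
T(\lambda,\mu)=r_{12}(\lambda-\mu)+K_1(\lambda)\,r_{21}(\lambda+\mu)\,K_1(\lambda)^{-1}\in s\ell(2)\otimes s\ell(2).
\end{equation}
According to Section 4 of \cite{CMN}, the term of order $\eta$ in the spin-$\frac12$ transfer matrix at $\lambda=\alpha_k$ is, up to a constant, $\Gamma_k-\sum_{l\ne k}T_{kl}(\alpha_k,\alpha_l)$, where
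\begin{equation}
\Gamma_k=D_k^{-1}K_k(\alpha_k)\Big(\partial_\eta K^+_k(\alpha_k)\big|_{\eta=0}+\tr_0\big(K_0(-\alpha_k)\,\mathcal P_{0k}\,\bar r_{k0}(2\alpha_k)\big)\Big)
\end{equation}
and $\mathcal P$ is the permutation. From $\mathcal P_{0k}\bar r_{k0}(2\lambda)=\frac xy(\mathcal P_{0k}-\id)+S^z_0-S^z_k$ and \eqref{Kplus} we find
\begin{align}
\tr_0\big(K_0(-\lambda)\mathcal P_{0k}\bar r_{k0}(2\lambda)\big)&=\tfrac xy K(-\lambda)-\tfrac{2px}{y}+ay-2pS^z,\\
\partial_\eta K^+(\lambda)\big|_{\eta=0}&=2xC-ay+2pS^z+\delta K(-\lambda).
\end{align}
The sum of the two lines is $\delta K(-\lambda)-\frac xyK(-\lambda)$. Since $K(\lambda)\delta K(-\lambda)+\delta K(\lambda)K(-\lambda)$ is a scalar, $\Gamma_k$ equals $-\delta K\,K^{-1}$ at $\lambda=\alpha_k$, up to a constant.

Now let the site $k$ carry the spin $s_k=n_k/2$, and set
\[
\cH=\bigotimes_{k=1}^N\mathbb C^{n_k+1},\qquad L=\sum_{k=1}^N n_k .
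\]
Write $T(\lambda,\mu)=\Omega/(\lambda-\mu)+T^{(0)}(\lambda)+\mathcal O(\lambda-\mu)$. Let $T^{\rm sym}_k$ be the image of $T^{(0)}(\alpha_k)$ under $X\otimes Y\mapsto\frac12(X_kY_k+Y_kX_k)$, which is a scalar for spin $\frac12$. After a change of the overall sign, the Hamiltonians are
\begin{equation}\label{H}
H_k=\sum_{l\neq k}T_{kl}(\alpha_k,\alpha_l)+T^{\rm sym}_k+\big(\delta K(\alpha_k)K(\alpha_k)^{-1}\big)_k ,
\end{equation}
where the traceless part of the last matrix is understood. For $\delta K=0$ they are the residues of $\frac12\tr_0\mathcal L^2(\lambda)$ with $\mathcal L(\lambda)=\sum_lT_{0l}(\lambda,\alpha_l)$, which is the model of \cite{Skrypnyk09,MS,Crampe}. Thus the two sets of Hamiltonians compared in \cite{CMN} belong to one family, with different $\delta K$. The commutativity of \eqref{H} will be proved directly in Section 4.

The definition \eqref{H} is covariant under gauge transformations. Indeed, if $T(\lambda,\mu)$ is conjugated by $g(\lambda)\otimes g(\mu)$, then $T^{(0)}$ is conjugated by $g(\lambda)\otimes g(\lambda)$ and acquires the term $-[\id\otimes g'g^{-1},\Omega]$. This term is antisymmetric and does not contribute to $T^{\rm sym}_k$. A change of the spectral variable adds to $T^{(0)}$ a multiple of $\Omega$, and hence only a constant to $H_k$.

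\section{Normal form of the Hamiltonians}

In this section we use a gauge similar to the one of \cite{Crampe}. We assume that $a^2+4bc\ne0$, and rescale $K$ and $\delta K$ so that $a^2+4bc=1$. There is then a constant $G\in SL(2)$ such that
\begin{gather}
G^{-1}CG=2S^z,\qquad G^{-1}S^zG=-aS^z+\tfrac12(u_+S^++u_-S^-),\notag\\
G^{-1}\delta C\,G=2(\beta_0S^z+\beta_+S^++\beta_-S^-).
\end{gather}
The last two equations define $u_\pm$, $\beta_0$ and $\beta_\pm$, and $u:=u_+u_-=4bc$. We have $G^{-1}KG=\mathrm{diag}(\kappa_+,\kappa_-)$ with $\kappa_\pm=p\pm y$, and
\begin{equation}
D(x)=\kappa_+\kappa_-=-ux^2+2afx+f^2+1 .
\end{equation}

Conjugation by $G^{-1}\otimes G^{-1}$ turns $r(\lambda)$ into $\coth(\lambda)\Omega+w$, where
\[
w=a(S^+\otimes S^--S^-\otimes S^+)+u_+(S^+\otimes S^z-S^z\otimes S^+)-u_-(S^-\otimes S^z-S^z\otimes S^-).
\]
It turns $r_{21}(\lambda)$ into $\coth(\lambda)\Omega-w$. Let a tilde denote evaluation at $\mu$. Using $\coth(\lambda\mp\mu)=(y\pm\tilde y)/(x-\tilde x)$ and $a(x-\tilde x)=p-\tilde p$, we see that $T(\lambda,\mu)/2y$ becomes
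\[
\frac{1}{x-\tilde x}\Big(2S^z\otimes S^z+\frac{\tilde\kappa_-}{\kappa_-}S^+\otimes S^-+\frac{\tilde\kappa_+}{\kappa_+}S^-\otimes S^+\Big)-\Big(\frac{u_+}{\kappa_-}S^++\frac{u_-}{\kappa_+}S^-\Big)\otimes S^z .
\]
We follow this by the rescaling $S^\pm\to\kappa_-^{\pm1}S^\pm$, so that the total gauge transformation is $g(\lambda)=\kappa_-(\lambda)^{S^z}G^{-1}$. The result is
\begin{equation}\label{That}
\widehat T(x,\tilde x)=\frac{1}{x-\tilde x}\Big(2S^z\otimes S^z+S^+\otimes S^-+\frac{D(\tilde x)}{D(x)}S^-\otimes S^+\Big)-\Big(u_+S^++\frac{u_-}{D(x)}S^-\Big)\otimes S^z .
\end{equation}
The same transformation maps the traceless part of $\delta K\,K^{-1}$ to $2yF(x)/D(x)$, where
\begin{gather}
F(x)=\beta_+D(x)S^++\beta_-S^--\varphi(x)S^z,\label{F}\\
\varphi(x)=\delta p-\beta_0p=\varphi_0-(u_+\beta_-+u_-\beta_+)x .\label{phi}
\end{gather}
Here we used $\delta a=-\tr(S^z\delta C)=a\beta_0-u_+\beta_--u_-\beta_+$. The three additional parameters of the model are $\beta_+$, $\beta_-$ and $\varphi_0=\delta f-\beta_0f$, and they take arbitrary values. The model of \cite{CMN} has $\beta_\pm=\pm u_\pm/2$ and $\varphi=0$.

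The regular part of \eqref{That} at $\tilde x=x$ consists of the last term and of $-(D'/D)\,S^-\otimes S^+$. After symmetrization the latter equals $(D'/D)(S^z)^2$, up to a multiple of the Casimir element. Introduce the level operators $\hm_k=s_k-S^z_k$ and $\hm=\sum_k\hm_k$, and the functions
\begin{equation}
g_\pm(m)=\beta_\pm+u_\pm\Big(m-\frac{L-1}{2}\Big).
\end{equation}
Collecting the terms, we conclude that conjugation by $\bigotimes_lg(\alpha_l)$ maps $H_k$ to $(2y_k/D_k)\wH_k$ plus a constant, where
\begin{align}
\wH_k&=H^0_k+D_k\,g_+(\hm)\,S_k^++S_k^-\,g_-(\hm),\label{Hhat}\\
H^0_k&=\sum_{l\ne k}\frac{D_k(2\hm_k\hm_l-n_k\hm_l-n_l\hm_k)+D_kS_k^+S_l^-+D_lS_k^-S_l^+}{x_k-x_l}\notag\\
&\quad+D'(x_k)\,\hm_k(\hm_k-n_k)+\varphi(x_k)\,\hm_k .
\end{align}
The constant is fixed by comparing traces. The operators $H^0_k$ preserve the level, and the other two terms of \eqref{Hhat} change it by one.

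The assumption on $K$ can be weakened. Conjugation of each site by $e^{-\alpha_kS^z}\sigma^xe^{\alpha_kS^z}$ replaces $(a,b,c,f)$ by $(f,c,b,a)$, and likewise in $\delta K$. Hence the only reflection matrices which are not covered are those with $a^2=f^2=-4bc$.

\section{Separation of variables and the spectrum}

Put $\gamma(m)=-g_+(m)g_-(m)$ and consider the auxiliary operators
\begin{equation}\label{Htilde}
\tH_k=H^0_k+D_kS_k^+-S_k^-\gamma(\hm).
\end{equation}
Let $\Lambda$ act on the level $m$ as multiplication by $g_+(0)g_+(1)\cdots g_+(m-1)$. Then
\begin{equation}\label{Lambda}
\Lambda\wH_k=\tH_k\Lambda .
\end{equation}
We call a function \emph{resonant} if it has a zero in $\{0,1,\dots,L-1\}$. The operator $\Lambda$ is invertible exactly when $g_+$ is not resonant.

We realize the spins on germs of holomorphic functions at $t=0$ in $\mathbb C^N$ by
\[
S_k^-=t_k,\qquad S_k^+=n_k\partial_{t_k}-t_k\partial_{t_k}^2,\qquad \hm_k=t_k\partial_{t_k}.
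\]
The space $\cH$ is the quotient by the invariant ideal generated by the $t_k^{n_k+1}$. Sklyanin's variables \cite{Sklyanin89} are defined by
\begin{equation}\label{sov}
\mathcal B(x)=1+\sum_{l}\frac{t_l}{x-x_l}=\prod_l\frac{x-w_l}{x-x_l},\qquad
t_k=\frac{1}{\pi_k}\prod_l(x_k-w_l),\qquad \pi_k=\prod_{l\neq k}(x_k-x_l).
\end{equation}
Near the point $w_l=x_l$, $l=1,\dots,N$, the function $t_k$ is $w_k-x_k$ times an invertible germ. The $w_k$ are therefore local coordinates, and
\begin{equation}\label{jets}
\cH=\bigotimes_{k=1}^N\mathbb C[w_k]\big/(w_k-x_k)^{n_k+1}.
\end{equation}
This identification is what allows us to treat all spins without any genericity assumption.

Consider the ordinary differential operator
\begin{equation}
\cD=D(x)\,\partial_x^2+\Big(D'(x)+\varphi(x)-D(x)\sum_l\frac{n_l}{x-x_l}\Big)\partial_x+\gamma(0).
\end{equation}
By \eqref{phi}, as $x\to\infty$,
\begin{equation}\label{infty}
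\cD\,x^m=\gamma(m)\,x^m+\mathcal O(x^{m-1}).
\end{equation}
Let $\cD_j$ be this operator in the variable $w_j$, and let $\Theta(x)=\sum_l\hm_l/(x-x_l)$. It follows from \eqref{sov} that $\partial_{w_j}=\Theta(w_j)$, with functions of $w_j$ written on the left. With the same convention $\cD_j=\mathcal R(w_j)$, where
\[
\mathcal R(x)=D(x)\Big(\Theta(x)^2+\Theta'(x)-\Theta(x)\sum_l\frac{n_l}{x-x_l}\Big)+\big(D'(x)+\varphi(x)\big)\Theta(x)+\gamma(0).
\]
This rational function tends to $\gamma(\hm)$ at infinity. Its double pole at $x_k$ has the coefficient $D_k\hm_k(\hm_k-1-n_k)=-D_kt_kS_k^+$. Its residue at $x_k$ is $H_k^0$ without the terms containing $S^\pm$. Comparing the poles and the values at infinity we obtain
\begin{equation}
\mathcal R(x)+\mathcal B(x)\Big(\sum_l\frac{D_lS_l^+}{x-x_l}-\gamma(\hm)\Big)=\sum_k\frac{\tH_k}{x-x_k}.
\end{equation}
Since $\mathcal B(w_j)=0$, this gives the identity of differential operators
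\begin{equation}\label{key}
\cD_j=\sum_k\frac{1}{w_j-x_k}\,\tH_k,\qquad j=1,\dots,N.
\end{equation}

Commutativity follows by the usual argument for St\"ackel systems. For $i\neq j$ the operator $\cD_i$ commutes with $\cD_j$ and with functions of $w_j$. Therefore
\[
\sum_{k,l}\frac{[\tH_k,\tH_l]}{(w_i-x_k)(w_j-x_l)}=0 .
\]
For $i=j$ the same equation holds by antisymmetry. The Cauchy matrix is invertible, so $[\tH_k,\tH_l]=0$. By \eqref{Lambda} the $\wH_k$ commute for all but finitely many values of $\beta_+$, and hence for all values.

For $\eps=(\eps_1,\dots,\eps_N)\in\mathbb C^N$ consider the equation
\begin{equation}\label{ode}
\cD(\eps)\psi=0,\qquad \cD(\eps)=\cD-\sum_k\frac{\eps_k}{x-x_k}.
\end{equation}
Its exponents at $x_j$ are $0$ and $n_j+1$. The operator $(x-x_j)\cD(\eps)$ maps $(x-x_j)^i$ to $D_j\,i(i-1-n_j)(x-x_j)^{i-1}$ plus higher powers. It thus induces an operator $\mathcal M_j(\eps)$ on $\mathbb C[x]/(x-x_j)^{n_j+1}$.

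In the basis of powers of $x-x_j$, the matrix $\mathcal M_j(\eps)$ has non-zero constant entries immediately above the diagonal, and zeros further up. Its diagonal entries are $-\eps_j$ plus constants, and the remaining entries have degree at most one in $\eps$. Consequently
\begin{equation}\label{P}
P_j(\eps):=\det\big(-\mathcal M_j(\eps)\big)=\eps_j^{\,n_j+1}+\text{terms of lower total degree}.
\end{equation}
Moreover, the kernel of $\mathcal M_j(\eps)$ is at most one-dimensional. When $P_j(\eps)=0$ it is spanned by a polynomial $\psi_j$ with $\psi_j(x_j)=1$. The equation $P_j(\eps)=0$ is precisely the Frobenius condition for the point $x_j$ to be \emph{apparent}, that is, for all solutions of \eqref{ode} to be holomorphic there. For example, if $n_j=1$ then
\[
P_j(\eps)=\eps_j^2-\varphi(x_j)\eps_j+D_j\sum_{l\ne j}\frac{n_l\eps_j-\eps_l}{x_j-x_l}+D_j\gamma(0).
\]

Multiplying \eqref{key} by $w_j-x_j$, we get the following identity on $\cH$, in which $\mathcal M_j$ acts on the $j$-th factor of \eqref{jets}:
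\begin{equation}\label{key2}
\mathcal M_j(\eps)=\sum_k\frac{w_j-x_j}{w_j-x_k}\,(\tH_k-\eps_k).
\end{equation}
The matrix of coefficients on the right is the identity at $t=0$, so it is invertible. The joint eigenspace of the $\tH_k$ with eigenvalues $\eps_k$ is therefore $\bigotimes_j\ker\mathcal M_j(\eps)$. It is non-zero if and only if all $P_j(\eps)$ vanish, and it is then spanned by
\begin{equation}\label{Psi}
\Psi=\psi_1(w_1)\,\psi_2(w_2)\cdots\psi_N(w_N).
\end{equation}

It remains to find the algebraic multiplicities. Let $\omega\in\cH^*$ be the evaluation at $t=0$. As $\omega(\Psi)=1$, the kernel of $\omega$ contains no joint eigenvector, and hence no non-zero invariant subspace. So $\omega$ is a cyclic vector of $\cH^*$.

Fix $j$. For $v\in\cH$ put $w_l=x_l$ for all $l\neq j$, and let $\omega_i(v)$ be the coefficient of $(w_j-x_j)^i$ in the result, so that $\omega_0=\omega$. Making this substitution in \eqref{key2} with $\eps=0$, we find
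\[
\sum_{i'}\omega_{i'}\circ\mathcal M_j(\tH)_{ii'}=0,\qquad i=0,\dots,n_j .
\]
The entries of $\mathcal M_j(\tH)$ commute, so Cramer's rule gives $\omega\circ P_j(\tH)=0$. By cyclicity $P_j(\tH)=0$. Thus $\cH^*$ is a quotient of the algebra
\[
\mathcal A=\mathbb C[\eps_1,\dots,\eps_N]/(P_1,\dots,P_N).
\]
By \eqref{P} we have $\dim\mathcal A\le\prod_j(n_j+1)=\dim\cH$. Hence $\cH^*\cong\mathcal A$ as a module over the $\tH_k$.

If $g_+$ is not resonant, \eqref{Lambda} transfers all this to the $\wH_k$. In general, for any numbers $c_k$, the characteristic polynomials of $\sum_k c_k\wH_k$ and $\sum_k c_k\tH_k$ agree for all but finitely many $\beta_+$. Being polynomial in $\beta_+$, they always agree. We have proved our first main result.

\medskip\noindent
\emph{For all spins and all $\beta_\pm,\varphi_0$, the point $\eps$ is a joint eigenvalue of $\wH_1,\dots,\wH_N$ if and only if $x_1,\dots,x_N$ are apparent singular points of \eqref{ode}. The dimension of the generalized eigenspace is the multiplicity of $\eps$ as a solution of $P_1=\dots=P_N=0$. If $g_+$ is not resonant, then $\cH^*$ is the regular representation of $\mathcal A$, and the only eigenvector with eigenvalue $\eps$, up to a factor, is $\Lambda^{-1}\Psi$.}
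\medskip

The eigenvectors of \eqref{H} follow by applying $\bigotimes_lg(\alpha_l)^{-1}$. If $g_+$ is resonant but $g_-$ is not, one can first replace $(K,\delta K)$ by $(-K,-\delta K)$. This leaves $H_k$ unchanged and turns $g_+(m)$ into a non-zero multiple of $g_-(L-1-m)$.

\section{Eigenvectors and Bethe equations}

Write $\Psi=\sum_{\mathbf m}\Psi_{\mathbf m}\prod_k(S_k^-)^{m_k}|0\rangle$, where $0\le m_k\le n_k$ and $|0\rangle$ is the vector of level zero. The coefficient $\Psi_{\mathbf m}$ is the residue at $t=0$ of the form $\Psi\,\bigwedge_kt_k^{-m_k-1}dt_k$. We pass to the variables $w_j$ using \eqref{sov} and $dt_k/t_k=\sum_jdw_j/(w_j-x_k)$. Each $w_j$ then occurs in a single row of a determinant, and with $|\mathbf m|=\sum_km_k$ we obtain
\begin{equation}\label{det}
\Psi_{\mathbf m}=(-1)^{N|\mathbf m|}\prod_k\pi_k^{m_k}\ \det_{1\le i,j\le N}\left(\Res_{x=x_j}\frac{\psi_j(x)}{(x-x_i)\prod_k(x-x_k)^{m_k}}\right).
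\end{equation}
The entries are polynomials in the eigenvalues. For the periodic rational model with spin $\frac12$, determinants of this kind were found in \cite{FS}.

Next we show that every eigenvalue $\eps$ solves an inhomogeneous $T$--$Q$ relation. Let $W(x)=\prod_k(x-x_k)^{n_k}$. To require that a polynomial $Q$ be a multiple of $\psi_k$ modulo $(x-x_k)^{n_k+1}$ is to impose $n_k$ linear conditions. There are $L$ conditions altogether, so they have a non-zero solution with $\deg Q\le L$. For this solution $\cD(\eps)Q$ is a polynomial divisible by $W$, of degree at most $\deg Q$. It is therefore a constant multiple of $W$.

Suppose that $\gamma$ is not resonant. Then \eqref{infty} shows that no non-zero polynomial of degree less than $L$ has this property. Hence \emph{for every joint eigenvalue $\eps$ there is exactly one monic polynomial $Q$ of degree $L$ such that}
\begin{equation}\label{TQ}
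\cD(\eps)\,Q=\gamma(L)\,W .
\end{equation}

Conversely, let $Q=\prod_i(x-v_i)$ solve \eqref{TQ} for some $\eps$, and let all $Q(x_k)$ be non-zero. Then $Q/Q(x_k)$ lies in the kernel of $\mathcal M_k(\eps)$ for each $k$. So $\eps$ is a joint eigenvalue, and
\begin{equation}
\eps_k=-n_kD_k\frac{Q'(x_k)}{Q(x_k)},\qquad
\Psi=\prod_j\frac{Q(w_j)}{Q(x_j)}=\prod_{i=1}^L\Big(1+\sum_l\frac{S^-_l}{v_i-x_l}\Big)|0\rangle .
\end{equation}
At a simple root of $Q$, the relation \eqref{TQ} reads
\begin{equation}
D(v_i)\Big(\sum_{j\neq i}\frac{2}{v_i-v_j}-\sum_l\frac{n_l}{v_i-x_l}\Big)+D'(v_i)+\varphi(v_i)=\gamma(L)\frac{W(v_i)}{Q'(v_i)} .
\end{equation}
These are inhomogeneous Bethe equations of the type found in \cite{Crampe}. For $\delta K=0$ and $bc\ne0$, the function $\gamma$ is resonant exactly when $L$ is odd, in agreement with the two cases distinguished there. If $Q$ vanishes at some $x_k$, the product of creation operators is singular, but \eqref{det} still gives the eigenvector.

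We shall also need a statement about the resonant case. Let $\cH_{\le M}$ be the sum of the levels $0,\dots,M$, and let $\cH_{>M}$ be the sum of the others. Suppose that $\gamma(M)=0$ for some $M\in\{0,\dots,L-1\}$, so that the $\tH_k$ preserve $\cH_{\le M}$. Then, for a joint eigenvalue $\eps$,
\begin{equation}\label{poly}
\Psi\in\cH_{\le M}\iff\text{\eqref{ode} has a non-zero polynomial solution of degree at most $M$.}
\end{equation}

Assume first that $\Psi\in\cH_{\le M}$. The polynomials in $t$ of degree at most $M$ form a finite-dimensional invariant space, of which $\cH_{\le M}$ is a quotient. This space therefore contains an eigenvector with eigenvalue $\eps$. By \eqref{sov} and \eqref{key}, the eigenvector has degree at most $M$ in $w_1$ and solves \eqref{ode} in this variable.

Conversely, let $Q$ be such a polynomial solution. Then $Q\equiv Q(x_j)\psi_j$ modulo $(x-x_j)^{n_j+1}$. The numbers $Q(x_j)$ do not all vanish, because $\deg Q<L$. For $|\mathbf m|>M$ the residues of
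\[
\frac{Q(x)}{(x-x_i)\prod_k(x-x_k)^{m_k}}
\]
add up to zero, for each $i$. Hence the matrix in \eqref{det} has the null vector $(Q(x_j))_j$, and $\Psi_{\mathbf m}=0$. This proves \eqref{poly}.

\section{Equivalence with the XYZ Gaudin model in a field}

From now on the reflection matrix is generic, in the precise sense that
\begin{equation}\label{generic}
bc\,(a^2+4bc)(f^2+4bc)\ne0 .
\end{equation}
Then $D(x)=-u(x-\xi_1)(x-\xi_2)$ with $u\neq0$ and $\xi_1\ne\xi_2$. We replace $\beta_\pm,\varphi_0$ by the equivalent parameters
\begin{equation}
\theta_1=-\frac{\varphi(\xi_1)}{D'(\xi_1)},\qquad\theta_2=-\frac{\varphi(\xi_2)}{D'(\xi_2)},\qquad\theta_3=\frac{\beta_-}{u_-}-\frac{\beta_+}{u_+}.
\end{equation}
By \eqref{phi} we have $\theta_1+\theta_2=-\beta_+/u_+-\beta_-/u_-$, and so
\begin{equation}\label{mpm}
g_\pm(m)=u_\pm(m-m_\pm),\qquad m_\pm=\tfrac12(L-1+\theta_1+\theta_2\pm\theta_3).
\end{equation}
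The equation \eqref{ode} is now Fuchsian. Its exponents at $\xi_i$ are $0$ and $\theta_i$, and at infinity they are $-m_+$ and $-m_-$. The model of \cite{Crampe} has $\theta=(0,0,0)$, and the model of \cite{CMN} has $\theta=(0,0,-1)$.

Consider the three functions with values in $s\ell(2)$
\begin{align}
A_1(x)&=u_+D(x)S^++u_-S^-+2u(x-\xi_2)S^z,\notag\\
A_2(x)&=u_+D(x)S^++u_-S^-+2u(x-\xi_1)S^z,\\
A_3(x)&=u_+D(x)S^+-u_-S^- .\notag
\end{align}
They satisfy $\tr A_iA_j=2u^2\nu_i^2\,\delta_{ij}$, where
\[
\nu_1^2=(\xi_1-\xi_2)(x-\xi_2),\qquad\nu_2^2=(\xi_2-\xi_1)(x-\xi_1),\qquad\nu_3^2=(x-\xi_1)(x-\xi_2).
\]
Their linear span over $\mathbb C$ is that of $S^z$, $S^-+u_+xS^z$ and $D(x)S^++u_-xS^z$. On the other hand, \eqref{That} can be rewritten as
\begin{align*}
(x-\tilde x)\widehat T(x,\tilde x)&=S^+\otimes(S^-+u_+\tilde xS^z)+\frac{S^-}{D(x)}\otimes\big(D(\tilde x)S^++u_-\tilde xS^z\big)\\
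&\quad+\Big(2S^z-xu_+S^+-\frac{xu_-}{D(x)}S^-\Big)\otimes S^z .
\end{align*}
This is of the form $\sum_iX_i(x)\otimes A_i(\tilde x)$, and it equals $\Omega$ at $\tilde x=x$. So the $X_i(x)$ form the basis dual to the $A_i(x)$. Comparing also the coefficients of $S^\pm$ and $S^z$ in \eqref{F}, we get
\begin{equation}\label{frame}
\widehat T(x,\tilde x)=\sum_{i=1}^3\frac{A_i(x)\otimes A_i(\tilde x)}{2u^2\nu_i(x)^2\,(x-\tilde x)},\qquad F(x)=-\frac12\sum_{i=1}^3\theta_iA_i(x).
\end{equation}

For a suitable choice of the square roots, a gauge transformation maps $A_i(x)$ to $2u\nu_i(x)S^{(i)}$, where $S^{(i)}$ are the Cartesian components of the spin. By the covariance noted in Section 2, \emph{a product of one-site transformations maps $\wH_k/D_k$, up to a constant, to}
\begin{equation}\label{XYZ}
\sum_{i=1}^3\left(2\sum_{l\neq k}\frac{\nu_i(x_l)}{\nu_i(x_k)}\frac{S_k^{(i)}S_l^{(i)}}{x_k-x_l}-2\frac{\nu_i'(x_k)}{\nu_i(x_k)}\big(S_k^{(i)}\big)^2+\frac{\theta_i\nu_i(x_k)}{\nu_3(x_k)^2}S_k^{(i)}\right).
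\end{equation}
Up to normalization, these are the Hamiltonians of the XYZ Gaudin model in an arbitrary field \cite{Skrypnyk12,CDDF}. The $\theta_i$ play the role of the components of the field.

Let $U_i$ be the rotation of every spin $k$ by the angle $\pi$ about the axis $A_i(x_k)$. By \eqref{frame} and \eqref{XYZ}, it conjugates $\wH_k(\theta)$ to $\wH_k(\theta')$ plus a constant, where $\theta'$ is obtained by reversing the signs of the two $\theta_j$ with $j\neq i$. Since $S^z$ is orthogonal to $A_3$, the rotation $U_3$ maps the level $m$ to the level $L-m$.

The equation \eqref{ode} has matching symmetries. It does not depend on the sign of $\theta_3$. For $i=1,2$, the substitution $\psi=(x-\xi_i)^{\theta_i}\psi'$ gives an equation of the same form, with $\theta_i$ replaced by $-\theta_i$ and with $\eps$ shifted by a fixed vector. Apparent singularities at the $x_k$ remain apparent. Thus a rotation and the corresponding substitution both identify the spectrum for $\theta$ with the spectrum for $\theta'$ by a translation. The two translations coincide, because a non-empty finite set is not invariant under a non-zero translation.

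\section{Degeneracies of the spectrum}

Define the finite set
\begin{equation}
\mathsf O_L=\Big\{\theta\in\mathbb Z^3:\ \rho(\theta):=\tfrac12\big(L-1-|\theta_1|-|\theta_2|-|\theta_3|\big)\in\mathbb Z_{\geq0}\Big\}.
\end{equation}
For $\theta\in\mathsf O_L$ we shall be interested in solutions of \eqref{ode} of the form
\begin{equation}\label{rec}
\psi=(x-\xi_1)^{\max(\theta_1,0)}(x-\xi_2)^{\max(\theta_2,0)}\,q(x),\qquad q\text{ a polynomial of degree }\rho(\theta).
\end{equation}
The existence of such a solution is preserved by the substitutions of Section 6. Our second main result is the following.

\medskip\noindent
\emph{Assume \eqref{generic}. If $\theta\notin\mathsf O_L$, then every joint eigenspace of the Hamiltonians is one-dimensional. If $\theta\in\mathsf O_L$, then the eigenspace of a joint eigenvalue $\eps$ is two-dimensional when \eqref{ode} has a solution of the form \eqref{rec}, and one-dimensional otherwise. For every $\theta\in\mathsf O_L$ there is at least one two-dimensional eigenspace.}
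\medskip

The proof starts from the block tridiagonal form \eqref{Hhat}, taken in several frames. For one spin this is the idea of \cite{KG}. Let $v$ be a joint eigenvector, and let $v_m$ be its lowest non-zero component with respect to the level. The eigenvalue equations give $g_+(m-1)S_k^+v_m=0$ for all $k$. Only the multiples of $|0\rangle$ are annihilated by all the $S_k^+$, so either $m=0$ or $m=m_++1$. In the same way, the highest level present in $v$ is either $L$ or $m_-$.

The level zero is one-dimensional. Hence an eigenspace of dimension greater than one contains a non-zero vector without a component of level zero, and this forces $m_+\in\{0,\dots,L-1\}$. The same must hold after each rotation $U_i$. By \eqref{mpm}, the four numbers
\[
\theta_1+\theta_2+\theta_3,\qquad\theta_1-\theta_2-\theta_3,\qquad-\theta_1+\theta_2-\theta_3,\qquad-\theta_1-\theta_2+\theta_3
\]
are then integers with the parity of $L-1$ and with absolute value at most $L-1$. This is equivalent to $\theta\in\mathsf O_L$, which proves the first statement. It also shows that for $\theta\notin\mathsf O_L$ the function $g_+$ is not resonant in at least one of the four frames. In that frame \eqref{det} gives all the eigenvectors.

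Now let $\theta\in\mathsf O_L$. After a rotation we may assume $\theta_3\geq0$, so that
\[
0\le m_-\le m_+\le L-1 .
\]
The subspaces $\cH_{\le m_-}$ and $\cH_{>m_+}$ are invariant and intersect in zero. An eigenvector without a component of level $0$ lies in $\cH_{>m_+}$. An eigenvector without a component of level $L$ lies in $\cH_{\le m_-}$. So no eigenvector lacks both components, and an eigenspace has dimension at most two. Its dimension is two exactly when each of the two subspaces contains an eigenvector with the given eigenvalue $\eps$.

On $\cH_{\le m_-}$ the operator $\Lambda$ is invertible, because $m_-\le m_+$. By \eqref{poly} and \eqref{infty}, this subspace contains an eigenvector with eigenvalue $\eps$ if and only if \eqref{ode} has a polynomial solution $Q$ of degree $m_-$.

The rotation $U_3$ maps $\cH_{>m_+}$ onto $\cH_{\le L-1-m_+}$. The number $L-1-m_+$ is the value of $m_-$ for the parameters $(-\theta_1,-\theta_2,\theta_3)$. Therefore $\cH_{>m_+}$ contains an eigenvector with eigenvalue $\eps$ if and only if \eqref{ode} has a solution
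\[
(x-\xi_1)^{\theta_1}(x-\xi_2)^{\theta_2}\,\widetilde Q(x)
\]
with a polynomial $\widetilde Q$ of degree $L-1-m_+$.

Suppose that both solutions exist. They are rational functions, and both grow like $x^{m_-}$, since $\theta_1+\theta_2+L-1-m_+=m_-$. If they were independent, some combination would be a non-zero rational solution of slower growth. This contradicts \eqref{infty}, as $m_-$ is the smaller zero of $\gamma$. So the two solutions are proportional, and $Q$ is divisible by $(x-\xi_i)^{\max(\theta_i,0)}$ for $i=1,2$. The quotient has degree
\[
m_--\max(\theta_1,0)-\max(\theta_2,0)=\rho(\theta),
\]
so $Q$ has the form \eqref{rec}. Conversely, a solution \eqref{rec} is of both types at once. This proves the second statement.

Finally, the polynomial $q$ in \eqref{rec} solves the equation with the parameters
\[
\theta^*=(-|\theta_1|,-|\theta_2|,|\theta_3|),
\]
for which $m_-=\rho(\theta)\le m_+$. By \eqref{poly}, \emph{the degenerate eigenvalues are, up to a fixed translation, exactly the joint eigenvalues of the $\wH_k(\theta^*)$ on $\cH_{\le\rho(\theta)}$.} This space is non-zero, which completes the proof.

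For the model of \cite{CMN} we have $\theta=(0,0,-1)$ and $L=N$. All its joint eigenspaces are therefore one-dimensional when $N$ is odd, while two-dimensional ones always occur when $N$ is even. For $\theta=0$, degeneracies occur exactly when $L$ is odd. This accounts for the doubling found in \cite{Crampe}, and shows that no further degeneracy is possible.

The result is most explicit in the Hermitian case. Let $\xi_1,\xi_2$ be real, let all the $x_k$ lie in one of the three intervals into which these points divide the real line, and let the numbers $\theta_i\nu_i(x_k)$ be real. Then the operators \eqref{XYZ} are Hermitian, so the $\wH_k$ are diagonalizable. For $\theta\notin\mathsf O_L$ the joint spectrum consists of $\prod_k(n_k+1)$ distinct points. In particular, we get an explicit set of parameters on which the bound of \cite{ET} is attained.

On each of the three intervals exactly one $\nu_i$ is imaginary. For $\theta\in\mathsf O_L$ the corresponding $\theta_i$ must then vanish, so $\theta^*$ is reached from $\theta$ by a rotation. The $\wH_k(\theta^*)$ are thus diagonalizable, and their joint eigenspaces in $\cH_{\le\rho(\theta)}$ are one-dimensional. Hence \emph{in the Hermitian case the crossings of the joint spectrum occur exactly at the points of $\mathsf O_L$ with $\theta_i=0$, and at such a point the number of doubly degenerate joint eigenvalues is}
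\begin{equation}
\dim\cH_{\le\rho(\theta)}=\#\big\{\mathbf m:\ 0\le m_k\le n_k,\ |\mathbf m|\le\rho(\theta)\big\}.
\end{equation}
For $N=1$ this number is $\rho(\theta)+1$, and we recover the lattice and the multiplicities of \cite{KG}.

\section{Conclusions}

We have determined the joint spectrum, with multiplicities, of the open trigonometric Gaudin model with arbitrary spins and with the three boundary parameters that survive the quasi-classical limit. The only reflection matrices left out are those with $a^2=f^2=-4bc$. Under the condition \eqref{generic} the model is conjugate to the XYZ Gaudin model in a field. Its joint eigenspaces are then one-dimensional, except at the points of $\mathsf O_L$, where we have identified all the two-dimensional ones.

When \eqref{generic} fails, for instance for triangular reflection matrices, the results of Sections 4 and 5 still hold. In that case we have not classified the eigenspaces for which $g_+$ and $g_-$ are both resonant.

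\end{document}
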